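\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Kb}{\overline K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hh}{\widehat h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title{Geometric Grant--Ih conjecture for semiabelian varieties}
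\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Grant--Ih conjecture on integral division points for all semiabelian varieties over function fields of characteristic $0$. The division points of a finitely generated group that are integral relative to a prime divisor can be Zariski dense only if the divisor, up to translation by a division point, is a subgroup or comes from the constant field. For any other divisor, we determine up to a constant factor the number of points at which a generic division point meets it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $G$ be a semiabelian variety over a field $K$ of characteristic $0$, and let $D\subset G$ be a geometrically irreducible prime divisor. We fix a finitely generated subgroup $\Gamma_0\subset G(K)$, with \emph{division group}
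\[
\Gamma:=\{\xi\in G(\Kb)\mid n\xi\in\Gamma_0\text{ for some }n\geq1\}.
\]
Let $R\subset\Kb$ be a ring whose fraction field contains $K$. Suppose that $G$ spreads out to an extension $\cG$ of an abelian scheme by a torus over $R$, and that $\Gamma_0\subset\cG(R)$. Multiplication by $n$ is finite on $\cG$, so $\Gamma\subset\cG(\overline R)$, where $\overline R$ is the integral closure of $R$ in $\Kb$. A point $\xi\in\Gamma$ is \emph{$R$-integral relative to $D$} if the morphism $\xi:\Spec\overline R\to\cG$ avoids the closure of $D$.

When $R$ is a ring of $S$-integers in a number field, Grant and Ih \cite{GI} conjectured that these points are not Zariski dense in $G$, unless $D$ is the translate of a subgroup by a point of $\Gamma$. For points of $\Gamma_0$, non-density comes from the theorems of Faltings \cite{Fa} and Vojta \cite{Vo}. For $\Gamma_0=0$ the statement is Ih's conjecture on integral torsion points. In dimension $1$, the torsion case is due to Baker--Ih--Rumely \cite{BIR} and the general case to Grant--Ih \cite{GI}. In higher dimension the conjecture is open, even for torsion points of $\Gm^2$.

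Over function fields, Petsche \cite{Pe} treated torsion points of elliptic curves. More recently, de Jong--Looper--Shokrieh \cite{dJLS} obtained an analogue for torsion points of abelian varieties, by combining a Tate--Voloch type theorem with equidistribution and the geometric Bogomolov conjecture. For rational points of abelian varieties over function fields, bounds for the order of contact with a divisor go back to Buium \cite{Bu94} and Noguchi--Winkelmann \cite{NW}.

Here we settle the function field form of the whole conjecture in characteristic $0$. The dimension of $G$, its extension class, its constant part and the rank of $\Gamma$ are arbitrary. From now on, $k$ is an algebraically closed field of characteristic $0$, and $K/k$ is a finitely generated extension of positive transcendence degree.

\begin{theo}[Geometric Grant--Ih conjecture]\label{main}
The following are equivalent:
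\begin{enumerate}
\item[\textnormal{(a)}] For some finitely generated $k$-algebra $R$ as above, the points of $\Gamma$ that are $R$-integral relative to $D$ are Zariski dense in $G$.
\item[\textnormal{(b)}] There is $\gamma\in\Gamma$ such that the image $D'$ of $D-\gamma$ in $G':=G_{\Kb}/\Stab(D)$ satisfies one of the following:
\begin{itemize}
\item $D'=\{0\}$;
\item $(G',D')\simeq(G_0,D_0)\otimes_k\Kb$ for a semiabelian variety $G_0$ over $k$ and a divisor $D_0\subset G_0$.
\end{itemize}
\end{enumerate}
\end{theo}

We call $D$ \emph{$\Gamma$-special} if (b) holds.

The proof is quantitative. Suppose that $K$ is the function field of a smooth affine curve $U=\Spec R$, and let $\hh$ be the canonical height on $G$. For $\xi\in\Gamma\setminus D$, the normalization $U_\xi$ of $U$ in $K(\xi)$ is \'etale over $U$. Let $\nu_U(\xi)$ be the number of points of $U_\xi$, counted \emph{without} multiplicity, that $\xi$ sends into the closure of $D$.

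\begin{theo}\label{count}
Assume that $D$ has trivial stabilizer and is not $\Gamma$-special. There are $c>0$ and a proper closed subset $Z\subset G_{\Kb}$ such that
\[
\nu_U(\xi)\geq c\,[K(\xi):K]\,\bigl(1+\hh(\xi)\bigr)\qquad\text{for all }\xi\in\Gamma\setminus Z.
\]
\end{theo}

The opposite inequality holds with another constant, since $\nu_U(\xi)/[K(\xi):K]$ is bounded by a Weil height. Our arguments use derivations and characteristic $0$ in an essential way. They do not prove the conjecture over number fields or in positive characteristic.

\subsection{An example and applications}

\begin{exem}
Let $K=k(t)$ and $G=\Gm^2$, and let $D$ be given by $1+x+y+txy=0$. For an equation $a+bx+cy+exy=0$, the quantity $ae/bc$ is invariant under translations. Here it equals $t\notin k$, so $D$ is not $\Gamma$-special for any $\Gamma$. Thus the pairs $(x,y)\in\Gamma$ for which $1+x+y+txy$ is a unit of $\overline R$ lie on finitely many curves.
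\end{exem}

Together with the Mordell--Lang theorem, Theorem \ref{main} describes the closure of the set of integral points.

\begin{coro}\label{closure}
The Zariski closure of the set of points of $\Gamma$ that are $R$-integral relative to $D$ is a finite union of cosets $\gamma+H\not\subset D$. Here $\gamma\in\Gamma$, $H$ is a semiabelian subvariety, and every component of $(D-\gamma)\cap H$ is $(\Gamma\cap H)$-special in $H$.
\end{coro}

The original conjecture also makes sense when $R$ is any finitely generated $\Z$-algebra that is a domain of characteristic $0$. This turns out to add no difficulty.

\begin{coro}\label{fg}
The Grant--Ih conjecture over number fields implies the Grant--Ih conjecture over all finitely generated domains of characteristic $0$.
\end{coro}

\subsection{Outline of the proof}
One reduces to the case where $K$ is the function field of a projective curve $B$ and $\Stab(D)=0$. Choose an equivariant compactification $X$ of $G$ in which the closure $\overline D$ of $D$ contains no $G$-orbit.

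The local step says that, outside a proper closed subset, the points of $\Gamma$ have bounded order of contact with $\overline D$ at all places, including those of bad reduction. As in Scanlon's work \cite{Sc} on the Tate--Voloch conjecture, unbounded contact gives an exact incidence in the residue field of an ultrapower. In our setting this residue field carries a derivation, and we apply Pillay's theorem on algebraic $D$-groups. After a blow-up of the model above $B\setminus U$, the intersections above $U$ then account for the entire height $h_{\cD}(\xi)$ attached to an effective model $\cD$ of $\overline D$.

The global step bounds $h_{\cD}(\xi)$ from below. For points of large height this follows from the bigness of $\overline D$. Points of bounded height cluster around finitely many $\gamma\in\Gamma$. We pull back an ample divisor by $x\mapsto n(x-\gamma)$, perturb it by a multiple of $\cD$, and apply Siu's inequality. This is Yuan's variational method \cite{Yu}. The use of large multiplications to overcome the lack of a polarization on $G$ is close to arguments of K\"uhne \cite{Ku}, Balla\"y--Sombra \cite{BS} and Luo--Yu \cite[\S5.1]{LY}. The main term is positive because generic points of $D$ stay away from $\Gamma$ in height. We deduce this from the geometric Bogomolov theorem of Luo--Yu by means of the Faltings--Zhang map.

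\subsection{Structure of the article}
In \S\ref{sec-heights}, we collect facts on heights and construct the compactification.

In \S\ref{sec-TV}, we bound the orders of contact (Theorem \ref{TV}).

In \S\ref{sec-bog}, we show that a divisor with dense sets of almost division points is $\Gamma$-special (Proposition \ref{gap}).

In \S\ref{sec-proof}, we prove the lower bound for $h_{\cD}$ and deduce the results stated above.

\section*{Notation and conventions}
We write $0\to T\to G\xrightarrow{\pi}A\to0$ for the extension defining $G$, and $d:=\dim G\geq1$. A finite extension of $K$ does not affect our statements, so we assume $T=\Gm^t$. A semiabelian variety is \emph{constant} if it is isomorphic over $\Kb$ to one defined over $k$. We often use \emph{rigidity}: an extension of algebraically closed fields creates no new algebraic subgroups of, or homomorphisms between, semiabelian varieties.

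Until \S\ref{subsec-main}, $K=k(B)$ for a smooth projective curve $B$. A \emph{place} of $\Kb$ is a valuation $w:\Kb^\times\to\Q$ extending $\operatorname{ord}_v$ for some closed point $v\in B$. A \emph{model} of a projective $K$-variety $Y$ is an integral projective $B$-scheme $\cY$ with generic fiber $Y$. If $\cM$ is an $\R$-Cartier divisor on $\cY$ and $y\in Y(K')$ for a finite extension $K'/K$, we put
\[
h_{\cM}(y):=\frac{\deg y^*\cM}{[K':K]},
\]
where $y$ is viewed as a morphism from the normalization of $B$ in $K'$. The numerical class of a fiber is denoted by $F$, so $h_F=1$ and $F^2=0$.

\section{Heights and compactifications of semiabelian varieties}\label{sec-heights}

\subsection{Canonical heights}\label{subsec-can}
The inclusion $\Gm^t\subset(\mathbb P^1)^t$ defines a compactification of $G$. Let $M$ be its boundary divisor, and let $N$ be a symmetric ample line bundle on $A$. The \emph{canonical height} $\hh=\hh_M+\hh_N\circ\pi$ is a Weil height for the ample class $M+\pi^*N$; see \cite{CL} and \cite[\S2]{LY}. Here $\hh_N$ is the N\'eron--Tate height. On $G(K')$, the function $\hh_M$ is a sum over the places of $K'$, with positive rational weights, of the functions $\sum_{j=1}^t|\rho_{w,j}|$. Each $\rho_{w,j}$ is a homomorphism to $\R$, namely minus the logarithm of the canonical norm of the $j$-th toric coordinate.

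It follows that
\begin{equation}\label{eq-h}
\hh(x\pm y)\leq2\hh(x)+2\hh(y),
\end{equation}
and that $\|x\|:=\hh_M(x)+\hh_N(\pi x)^{1/2}$ is a seminorm on $G(\Kb)\otimes\Q$. For $n\geq1$, put
\[
q(n):=n\ \text{ if }T\neq0,\qquad q(n):=n^2\ \text{ if }T=0.
\]
Then
\begin{equation}\label{eq-q}
\hh(nx)\geq q(n)\,\hh(x).
\end{equation}
If $h$ is a height for an ample divisor on any projective compactification of $G$, there is $c_1\geq1$ with
\begin{equation}\label{eq-comp}
c_1^{-1}\hh-c_1\leq h\leq c_1\hh+c_1\qquad\text{on }G(\Kb).
\end{equation}
Indeed, the birational maps between the two compactifications are regular on $G$.

Changing $N$ changes $\hh$ by a bounded factor. When $G=G_0\otimes_k\Kb$, we take $N$ defined over $k$. Then $\hh_M$ and $\hh_N$ are exactly the heights given by the constant model, and $\hh_N$ and the $\rho_{w,j}$ take rational values. In this case $\hh(x)=0$ if and only if $x\in G_0(k)$.

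\subsection{Heights and intersection numbers}

\begin{lemm}\label{pos}
Let $\cY$ be a model of a geometrically irreducible variety $Y$ of dimension $e$. Let $\cM$ be an $\R$-Cartier divisor on $\cY$ such that $h_{\cM}\geq0$ on a dense open subset of $Y_{\Kb}$. Then $\cM\cdot\cN_1\cdots\cN_e\geq0$ for all nef classes $\cN_1,\dots,\cN_e$ on $\cY$.
\end{lemm}

\begin{proof}
We may assume that the open subset is defined over $K$, and by continuity that the $\cN_i$ are very ample. A general complete intersection of the $\cN_i$ is an irreducible curve. It dominates $B$ since $F\cdot\cN_1\cdots\cN_e>0$, and its generic point $y$ lies in the given open subset. The intersection number is a positive multiple of $h_{\cM}(y)$.
\end{proof}

We also use Siu's criterion \cite[Theorem 2.2.15]{La}: if $\cN_1,\cN_2$ are nef $\Q$-Cartier divisors on a projective variety of dimension $d+1$, then
\begin{equation}\label{eq-siu}
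\cN_1^{d+1}>(d+1)\,\cN_1^d\cdot\cN_2\quad\Longrightarrow\quad\cN_1-\cN_2\text{ is big}.
\end{equation}

\subsection{A compactification adapted to $D$}\label{subsec-comp}
A smooth projective fan $\Sigma$ for $T$, with toric variety $V_\Sigma$, gives a smooth projective equivariant compactification $X=G\times^TV_\Sigma$ of $G$. Each cone $\sigma$ defines a $G$-stable open subset $X_\sigma$ with closed orbit $G_\sigma=G/T_\sigma$, where $T_\sigma$ is a subtorus. The quotient map $G\to G_\sigma$ extends to a retraction $r_\sigma:X_\sigma\to G_\sigma$, and every orbit is of the form $G_\sigma$.

Multiplication by $n\geq1$ extends to a finite endomorphism of $X$. There is a nonzero effective divisor $\Delta$ on $X$ with
\begin{equation}\label{eq-Delta}
[n]^*\Delta\equiv q(n)\Delta\qquad\text{for all }n\geq1.
\end{equation}
One takes the boundary if $T\neq0$, and an ample effective divisor if $T=0$. Translations act trivially on numerical classes.

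The next lemma is known (compare \cite{Vo}); we give the short argument.

\begin{lemm}\label{good}
The fan can be chosen so that the closure $\overline D$ of $D$ in $X$ contains no $G$-orbit. If moreover $\Stab(D)=0$, then $\overline D$ is big.
\end{lemm}

\begin{proof}
Since $G$ is open in a vector bundle over $A$, the map $\operatorname{Pic}A\to\operatorname{Pic}G$ is onto. So $D$ is the divisor of a section $f$ of the pull-back of a line bundle on $A$. Locally on $A$ we can write $f=\sum_{\chi\in P}f_\chi\chi$. Here $P$ is a fixed finite set of characters of $T$, and the $f_\chi$ are nonzero regular functions.

Let $\Sigma$ refine the normal fan of the convex hull of $P$. For each cone $\sigma$ there is $\chi_0\in P$ such that all $\chi\chi_0^{-1}$, $\chi\in P$, are regular on the toric chart of $\sigma$. Then $\chi_0^{-1}f$ is regular on the corresponding part of $X_\sigma$ and vanishes on $\overline D$. Its restriction to $G_\sigma$ is a Laurent polynomial with constant term $f_{\chi_0}\neq0$. Hence $G_\sigma\not\subset\overline D$.

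Every point of $X$ therefore lies outside some translate of $\overline D$, so $\overline D$ is nef. Assume that $\Stab(D)=0$. In characteristic $0$, no nonzero invariant vector field is then tangent to $D$. So there are smooth points $x_1,\dots,x_d\in D(\Kb)$ such that the divisors $D-x_i$ meet transversally at $0$. Intersect the $\overline D-x_i$ one at a time, keeping only the component through $0$ at each step. By nefness the discarded components contribute nonnegatively. This gives $\overline D^d\geq1$.
\end{proof}

We fix such an $X$. A \emph{model of $(X,\overline D)$} is a normal model $\cX$ of $X$ with an effective Cartier divisor $\cD$ whose generic fiber is $\overline D$. Let $w$ be a place and $\xi\in(X\setminus\overline D)(\Kb)$. Then $\xi$ extends to a point of $\cX$ over the valuation ring of $w$. We denote by $\lambda_w(\xi)\geq0$ the valuation of a local equation of $\cD$ at this point.

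\section{A Tate--Voloch theorem for division points}\label{sec-TV}

The goal of this section is the following statement, in which $D$ may be $\Gamma$-special.

\begin{theo}\label{TV}
Let $(\cX,\cD)$ be a model of $(X,\overline D)$. There are an integer $m\geq1$ and a proper closed subset $Z\supset D$ of $G_{\Kb}$ such that $\lambda_w(\xi)\leq m$ for all $\xi\in\Gamma\setminus Z$ and all places $w$.
\end{theo}

\subsection{Algebraic $D$-groups}\label{subsec-D}
Fix a nonzero $k$-derivation $\partial$ of $K$. It extends to $\Kb$, with field of constants $k$. Let $\mathbb U$ be a differential closure of $\Kb$. Its field of constants is again $k$.

An \emph{algebraic $D$-group} is an algebraic group with a derivation of its structure sheaf that extends $\partial$ and is compatible with the group law. A point with values in a differential algebra is \emph{horizontal} if it commutes with the derivations. A \emph{$D$-subvariety} is a closed subvariety whose ideal is stable under the derivation. We use the following standard facts \cite{Pi,KP}:
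\begin{itemize}
\item the horizontal $\mathbb U$-points of a $D$-subvariety are Zariski dense in it;
\item the stabilizer of a $D$-subvariety, and the subgroup generated by an irreducible $D$-subvariety through $0$, are $D$-subgroups;
\item the quotient of a commutative $D$-group by a $D$-subgroup is a $D$-group.
\end{itemize}

\begin{theo}[Pillay \cite{Pi}]\label{pillay}
Let $H$ be a connected commutative algebraic $D$-group over $\mathbb U$. Suppose that $H$ is generated by an irreducible $D$-subvariety that contains $0$ and has trivial stabilizer. Then $H\simeq H_0\otimes_k\mathbb U$ for an algebraic group $H_0$ over $k$, in such a way that the horizontal $\mathbb U$-points correspond to $H_0(k)$.
\end{theo}

Let $J^rG$ be the $r$-th jet group of $G$ relative to $\partial$. It is an extension of $G$ by a vector group. For every differential $\Kb$-algebra $\mathcal A$ there is a functorial homomorphism $\nabla^r:G(\mathcal A)\to J^rG(\mathcal A)$. Let $\widetilde G_r$ be the Zariski closure of $\nabla^r\Gamma$. It is connected because $\Gamma$ is divisible.

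The group $\Gamma$ lies in a finite-dimensional differential algebraic subgroup of $G$ \cite{Bu92,Hr}, so $\dim\widetilde G_r$ is bounded. The surjection $\widetilde G_{r+1}\to\widetilde G_r$ has a vector group as kernel, hence is an isomorphism for large $r$. Its inverse makes $\widetilde G:=\widetilde G_r$ an algebraic $D$-group in which all $\nabla^r\xi$, $\xi\in\Gamma$, are horizontal. We fix such an $r\geq1$ and denote the projection by $p:\widetilde G\to G$.

\subsection{Specialization of generic points}\label{subsec-ultra}

\begin{lemm}\label{val}
The following bounds hold with constants $C$ independent of the place $w$ and of $y\in\Kb^\times$.
\begin{enumerate}
\item[\textnormal{(1)}] $w(\partial y)\geq w(y)-C$.
\item[\textnormal{(2)}] $|w(y)|\leq C$ if $y$ lies in a fixed finite-dimensional $k$-subspace of $\Kb$.
\item[\textnormal{(3)}] For a fixed nonzero $\Lambda\in\Kb[\partial]$, $w(\Lambda y)\leq w(y)+C$ whenever $w(y)\geq C$.
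\end{enumerate}
\end{lemm}

\begin{proof}
Let $s\in K$ be a uniformizer at the point below $w$, and embed $(\Kb,w)$ in the field of Puiseux series in $s$. We have $\partial=(\partial s)\,d/ds$, and $w(\partial s)$ is the order of a fixed rational vector field on $B$. This gives (1). The functions in (2) live on a fixed curve and have bounded polar divisor, which gives (2).

For (3), write $\Lambda=\sum_ja_j(s\,d/ds)^j$ and $\mu=\min_jw(a_j)$. Then $w(\Lambda y)=w(y)+\mu$, unless $w(y)$ is a root of the nonzero indicial polynomial. The coefficients of $\Lambda$ live on a fixed curve. At all but finitely many of its points, $\mu=-\operatorname{ord}\Lambda$ and the roots are $0,1,\dots,\operatorname{ord}\Lambda-1$. So only finitely many values of $\mu$ and finitely many roots occur.
\end{proof}

Let $I$ be a set with an ultrafilter, and let $(w_i)_{i\in I}$ be a family of places. The words ``almost all'' and all limits refer to the ultrafilter. Let $\Omega$ be the ultrapower of the differential field $\Kb$, and put
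\[
\cO:=\{(y_i)\in\Omega\mid\lim w_i(y_i)>-\infty\},\qquad\fm:=\{(y_i)\in\Omega\mid\lim w_i(y_i)=+\infty\}.
\]
Then $\cO$ is a valuation ring of $\Omega$ with maximal ideal $\fm$. By Lemma \ref{val}, it contains $\Kb$, and both $\cO$ and $\fm$ are stable under $\partial$. So $E:=\cO/\fm$ is a differential field extension of $\Kb$. A point of $G(\Omega)$ or $G(E)$ is called \emph{generic} if it lies on no proper closed subset defined over $\Kb$.

\begin{lemm}\label{point}
Let $\xi=(\xi_i)\in G(\cO)$, where the $\xi_i$ belong to a fixed subgroup of finite rank of $G(\Kb)$. If $\xi$ reduces to $0\in G(E)$, then $\xi=0$.
\end{lemm}

\begin{proof}
We may assume that $\xi_i\in\Gamma$, after enlarging $\Gamma_0$. The point $\widetilde\xi:=\nabla^r\xi\in\widetilde G(\cO)$ is horizontal and reduces to $0$. It defines a local differential homomorphism from the local ring of $\widetilde G$ at $0$ to $\cO$.

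Let $t_1,\dots,t_l$ generate the maximal ideal $\mathfrak n$ of this local ring. The differential module $\mathfrak n/\mathfrak n^2$ has finite dimension over $\Kb$. So there is a nonzero $\Lambda\in\Kb[\partial]$ with $\Lambda t_j\in\mathfrak n^2$ for all $j$.

Suppose that $\xi\neq0$. The elements $t_j(\widetilde\xi)$ generate a nonzero ideal of the valuation ring $\cO$. This ideal is generated by one of them, say $y=(y_i)\in\fm$. Then $\Lambda y\in y^2\cO$. This means that $w_i(\Lambda y_i)\geq2w_i(y_i)-C$ for some $C$ and almost all $i$. Since $\lim w_i(y_i)=+\infty$, this contradicts Lemma \ref{val}(3).
\end{proof}

\begin{prop}\label{generic}
Let $\xi=(\xi_i)\in G(\cO)$ with $\xi_i\in\Gamma$. If $\xi$ is generic, so is its reduction $x\in G(E)$.
\end{prop}

\begin{proof}
Suppose that the closure $Y$ of $x$ over $\Kb$ is not $G$. The point $\nabla^rx\in\widetilde G(E)$ is the reduction of $\nabla^r\xi$, hence is horizontal. Its closure $\widetilde Y$ over $\Kb$ is an irreducible $D$-subvariety of $\widetilde G$ that dominates $Y$.

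Put $H:=\Stab(\widetilde Y)$ and $G_1:=G/p(H)$. Since $p(H)$ stabilizes $Y$, the image $Y_1$ of $Y$ is a proper closed subset of $G_1$. Write $\xi'=(\xi'_i)$ and $x'$ for the images of $\xi$ and $x$ in $G_1$.

Choose a horizontal point $y_0\in\widetilde Y(\mathbb U)$. Let $H'\subset(\widetilde G/H)_{\mathbb U}$ be the $D$-subgroup generated by the image of $\widetilde Y-y_0$. By Theorem \ref{pillay}, $H'\simeq H'_0\otimes_k\mathbb U$. Let $G_2$ be the image of $H'$ in $G_1$. The map $H'\to G_2$ kills the maximal vector subgroup, so by rigidity its kernel is defined over $k$. Again by rigidity, $G_2$ is defined over $\Kb$, we have $G_2=G_{2,0}\otimes_k\Kb$, and the horizontal $\mathbb U$-points of $H'$ map into $G_{2,0}(k)$. By construction, $Y_1$ lies in a coset of $G_2$.

Assume first that $G_2\neq G_1$. Then $x'$ maps to a point $a\in(G_1/G_2)(\Kb)$. Apply Lemma \ref{point} in $G_1/G_2$ to the difference between the image of $\xi'$ and $a$. It shows that $\xi'$ maps to $a$, which contradicts the genericity of $\xi$.

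Assume now that $G_1=G_2$. Let $\ell\partial$ be the logarithmic derivative on this constant group. It is a homomorphism $G_1(\Kb)\to\Lie(G_{2,0})\otimes_k\Kb$ with kernel $G_{2,0}(k)$, and it is defined functorially on all differential $\Kb$-algebras. On horizontal points of $\widetilde G$, the composition of $\ell\partial$ with $\widetilde G\to G_1$ is given by a $\Kb$-morphism $\widetilde G\to\Lie G_1$. The images in $G_1$ of two horizontal $\mathbb U$-points of $\widetilde Y$ differ by an element of $G_{2,0}(k)$. Hence this morphism is constant on $\widetilde Y$. Therefore
\[
\ell\partial(x')=b\qquad\text{for some }b\in\Lie(G_{2,0})\otimes_k\Kb.
\]

The vectors $\ell\partial(\xi_i')-b$ lie in a finite-dimensional $k$-vector space, as $\Gamma$ has finite rank. Their coordinates define elements of $\fm$. By Lemma \ref{val}(2), $\ell\partial(\xi'_i)=b$ for almost all $i$. Fix $a\in G_1(\Kb)$ with $\ell\partial(a)=b$. Then $\xi'-a$ is a point of $G_{2,0}$ over the ultrapower of $k$, and it is generic over $k$.

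The ultrapower of $k$ is a subfield of $\cO$, and it embeds in the field of constants of $E$. The latter is linearly disjoint from $\Kb$ over $k$. So $x'-a$ is generic over $\Kb$. This contradicts $Y_1\neq G_1$.
\end{proof}

\subsection{Bounded contact}

\begin{proof}[Proof of Theorem \ref{TV}]
Suppose that the theorem fails. Let $I$ be the directed set of pairs $i=(Z,m)$ with $Z\supset D$ proper closed and $m\geq1$. For each of them choose $\xi_i\in\Gamma\setminus Z$ and a place $w_i$ with $\lambda_{w_i}(\xi_i)>m$. Take an ultrafilter on $I$ containing all final segments. Then $\xi=(\xi_i)\in G(\Omega)$ is generic.

Cover $\cX$ by finitely many affine open subsets on which $\cD$ is principal. For almost all $i$, the point $\xi_i$ is $w_i$-integral on the same member of this cover. Since $K\subset\cO$, the point $\xi$ is an $\cO$-point of the generic fiber of that member. The local equation of $\cD$ takes a value in $\fm$ at $\xi$. So the reduction $x\in X(E)$ lies on $\overline D$.

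Let $G_\sigma$ be the orbit containing $x$. Then $\xi\in X_\sigma(\cO)$, and $r_\sigma(\xi)\in G_\sigma(\cO)$ is a generic point with reduction $x$. It is represented by points of $r_\sigma(\Gamma)$. By Proposition \ref{generic} for $G_\sigma$, the point $x$ is generic in $G_\sigma$. Hence $G_\sigma\subset\overline D$, contrary to the choice of $X$.
\end{proof}

\section{Almost division points on a divisor}\label{sec-bog}

We need the following case of the geometric Bogomolov theorem for semiabelian varieties. For abelian varieties the theorem is proved in \cite{CGHX,XY}.

\begin{theo}[{Luo--Yu \cite[Theorem 1.1]{LY}}]\label{LY}
Let $Y$ be an irreducible closed subvariety with trivial stabilizer of a semiabelian variety $G'$ over $\Kb$. Suppose that $\{y\in Y(\Kb)\mid\hh(y)<\epsilon\}$ is Zariski dense in $Y$ for every $\epsilon>0$. Then
\[
Y=\phi(Y_0\otimes_k\Kb)+\zeta,
\]
where $\zeta$ is a torsion point, $Y_0$ is a closed subvariety of a semiabelian variety $H_0$ over $k$, and $\phi:H_0\otimes_k\Kb\to G'$ is a homomorphism with finite kernel.
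\end{theo}

The next proposition is of Mordell--Lang plus Bogomolov type; see \cite{Po}, and \cite{Li} for function fields. We give a direct proof of the form that we use.

\begin{prop}\label{gap}
Assume that $D$ has trivial stabilizer and is not $\Gamma$-special. There is $\epsilon>0$ such that, for every $\gamma\in\Gamma$, we have $\hh(x-\gamma)\geq\epsilon$ on a dense open subset of $D_{\Kb}$.
\end{prop}

For the rest of this section, we assume that $\Stab(D)=0$ and that the conclusion fails:
\begin{equation}\label{eq-fail}
\begin{gathered}
\text{for every $\epsilon>0$ there is $\gamma\in\Gamma$ such that}\\
\{x\in D(\Kb)\mid\hh(x-\gamma)<\epsilon\}\text{ is Zariski dense in }D.
\end{gathered}
\end{equation}
We will show that $D$ is $\Gamma$-special. All varieties in this section are taken over $\Kb$.

\subsection{Applying the Faltings--Zhang map}
Let $Y_m\subset G^m$ be the closure of the image of
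\[
\alpha_m:D^{m+1}\to G^m,\qquad(x_0,\dots,x_m)\mapsto(x_1-x_0,\dots,x_m-x_0).
\]
As in \cite[Lemma 3.1]{Zh}, $\alpha_d$ is birational onto $Y_d$. Indeed, its fiber through $(x_0,\dots,x_d)$ is identified with $\bigcap_i(D-x_i)$. Take the $x_i$ to be independent generic points of $D$. Since $\Stab(D)=0$, each new intersection lowers the dimension of every component other than $\{0\}$. Hence the full intersection is $\{0\}$.

Over a dense open subset $Y_d^\circ\subset Y_d$, the map $\alpha_d$ is thus an isomorphism. Let $x_0(y)$ be the first coordinate of its inverse. For $y\in Y_d^\circ$ and $j\geq1$,
\begin{equation}\label{eq-fiber}
\text{the fiber of $Y_{d+j}\to Y_d$ over $y$ is }(D-x_0(y))^j.
\end{equation}

\begin{lemm}\label{const}
If $d\geq2$, then $G=G_0\otimes_k\Kb$ and $D=D_0\otimes_k\Kb+a$, for a semiabelian variety $G_0$ over $k$, a divisor $D_0\subset G_0$ and a point $a\in G(\Kb)$.
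\end{lemm}

\begin{proof}
Put $m=d+2$. We first show that $\Stab(Y_m)=0$. The variety $Y_m$ is invariant under permutations of the coordinates. It is also invariant under
\[
\iota(y_1,\dots,y_m)=(-y_1,y_2-y_1,\dots,y_m-y_1),
\]
which corresponds to exchanging $x_0$ and $x_1$. By \eqref{eq-fiber} and symmetry, an element of $\Stab(Y_m)$ with at most two nonzero coordinates is $0$. Let $g\in\Stab(Y_m)$. Subtracting from $g$ its images under transpositions, we find $g=(g_1,\dots,g_1)$. Then $\iota(g)=(-g_1,0,\dots,0)$, so $g=0$.

By \eqref{eq-fail} and \eqref{eq-h}, Theorem \ref{LY} applies to $Y_m\subset G^m$. Write $Y_m=\phi(Y_0\otimes_k\Kb)+\zeta$. For $x_0\in D(\Kb)$, the variety $Y_m$ contains a copy of $D-x_0$ in each factor of $G^m$. This divisor generates $G$, since $d\geq2$ and $\Stab(D)=0$. So $\phi$ is an isogeny.

By rigidity, $G^m$ and its subgroup $G$ are constant, and $\phi$ and $\zeta$ are defined over $k$. Hence $Y_m$ and its projections $Y_{d+1}$ and $Y_d$ are defined over $k$. The $k$-points of $Y_d$ are Zariski dense, so one of them, say $y$, lies in $Y_d^\circ$. By \eqref{eq-fiber}, $D-x_0(y)$ is defined over $k$.
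\end{proof}

\subsection{The translation point}

\begin{proof}[Proof of Proposition \ref{gap}]
If $d\geq2$, let $a$ be as in Lemma \ref{const}. If $d=1$, write $D=\{a\}$. We claim that
\begin{equation}\label{eq-inf}
\inf_{\gamma\in\Gamma}\|a-\gamma\|=0.
\end{equation}
For $d=1$ this is \eqref{eq-fail}. For $d\geq2$, the map $\alpha_d$ attached to $D_0$ has a birational inverse defined over $k$. On a dense open subset this inverse is given by homogeneous forms with coefficients in $k$, and $\hh$ is the height of a constant model. Therefore
\[
\hh(z_0)\leq C\sum_{i=1}^d\hh(z_i-z_0)
\]
for $(z_0,\dots,z_d)$ in a dense open subset of $D_0^{d+1}\otimes_k\Kb$, with no additive constant. Given $\epsilon$ and $\gamma$ as in \eqref{eq-fail}, choose such a tuple with $\hh(z_i+a-\gamma)<\epsilon$ for all $i$. By \eqref{eq-h} we get $\hh(z_0)\leq4dC\epsilon$, and then $\hh(a-\gamma)\leq(2+8dC)\epsilon$. This proves \eqref{eq-inf}.

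Put $W:=(\Gamma_0+\Z a)\otimes\Q$. The kernel of $\|\cdot\|$ on $W\otimes\R$ is defined over $\Q$. For constant $G$, it is the intersection of the kernel of a positive semidefinite rational quadratic form with the kernels of finitely many rational linear forms, by \S\ref{subsec-can}. The only other case is a nonconstant elliptic curve, where the kernel is $0$ by the Lang--N\'eron theorem.

By \eqref{eq-inf}, $a$ lies in the sum of $\Gamma_0\otimes\R$ and this kernel. Both subspaces are rational, so $\|a-\gamma\|=0$ for some $\gamma\in\Gamma$. If $G$ is constant, then $a-\gamma\in G_0(k)$, and $D-\gamma$ is defined over $k$. Otherwise $a-\gamma$ is torsion, so $a\in\Gamma$ and $D-a=\{0\}$. In both cases $D$ is $\Gamma$-special.
\end{proof}

\section{Proof of the geometric Grant--Ih conjecture}\label{sec-proof}

\subsection{Division points of bounded height}

\begin{prop}\label{lower}
Assume that $D$ has trivial stabilizer and is not $\Gamma$-special. Let $(\cX,\cD)$ be a model of $(X,\overline D)$. There is $\kappa>0$ such that, for every $H>0$, the set
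\[
\{\xi\in\Gamma\mid\|\xi\|\leq H,\ h_{\cD}(\xi)<\kappa\}
\]
is not Zariski dense in $G$.
\end{prop}

\begin{proof}
Choose an ample Cartier divisor $\cL$ on $\cX$ such that $\cL\pm\cD$ are ample. Let $L$ be its generic fiber, and let $c_1$ be as in \eqref{eq-comp} for $h_{\cL}$. Let $\epsilon$ be given by Proposition \ref{gap}. Let $C_0$ be the sum of the seminorms of a finite set of generators of $\Gamma_0$. Then every point of $\Gamma$ is within distance $C_0$ of $\Gamma_0$.

Consider $n\geq1$ and $\gamma\in\Gamma$ with
\begin{equation}\label{eq-gamma}
n\gamma\in\Gamma_0,\qquad\|\gamma\|\leq H+C_0.
\end{equation}
Write $q=q(n)$. The map $\psi(x)=n(x-\gamma)$ is a finite endomorphism of $X$ defined over $K$. Let $\cY$ be the normalization of the closure of its graph in $\cX\times_B\cX$. It is a model of $X$ through the first projection. We keep the names $\cL$ and $\cD$ for the pull-backs by the first projection, and denote by $\cP$ the pull-back of $\cL$ by the second. Then $\cP$ is nef, $h_{\cP}=h_{\cL}\circ\psi$, and
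\begin{equation}\label{eq-V}
V:=\cP^d\cdot F=\deg\psi\cdot L^d,\qquad
\cP^{d+1}=\deg\psi\cdot\cL^{d+1}=\frac{\cL^{d+1}}{L^d}\,V.
\end{equation}
All constants below are independent of $n$ and $\gamma$.

\smallskip
\emph{Step 1: the main term.} Since $\overline D$ is big, $\overline D-c_2\Delta$ is numerically equivalent to an effective $\Q$-divisor for some rational $c_2>0$. By \eqref{eq-Delta},
\[
(\psi^*L)^{d-1}\cdot\overline D\geq\frac{c_2}{q}\,(\psi^*L)^{d-1}\cdot\psi^*\Delta=\frac{c_3V}{q},
\qquad c_3:=c_2\frac{L^{d-1}\cdot\Delta}{L^d}>0.
\]
By Proposition \ref{gap}, \eqref{eq-q} and \eqref{eq-comp}, we have $h_{\cP}\geq q\epsilon/c_1-c_1$ on a dense open subset of $D$. Apply Lemma \ref{pos} on the closure $\cD^{\mathrm h}$ of $\overline D$ in $\cY$. As $\cD-\cD^{\mathrm h}$ is effective and $\cP$ is nef, we get
\[
\cP^d\cdot\cD\geq\cP^d\cdot\cD^{\mathrm h}\geq\Bigl(\frac{q\epsilon}{c_1}-c_1\Bigr)(\psi^*L)^{d-1}\cdot\overline D.
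\]
Fix a rational $\kappa$ with $0<\kappa\leq c_3\epsilon/(6c_1)$. It does not depend on $H$, and
\begin{equation}\label{eq-main}
\cP^d\cdot\cD\geq3\kappa V\qquad\text{if }q\geq2c_1^2/\epsilon.
\end{equation}

\smallskip
\emph{Step 2: the error terms.} By \eqref{eq-h} and \eqref{eq-q},
\[
\hh(x)\leq\frac2q\,\hh(\psi x)+2\hh(\gamma)\qquad\text{on }G(\Kb).
\]
With \eqref{eq-comp} and \eqref{eq-gamma}, this gives $h_{\cL}\leq(b/q)h_{\cP}+b$ on $G(\Kb)$, for a constant $b$ depending on $H$. By Lemma \ref{pos}, replacing a factor $\cL$ by $(b/q)\cP+bF$ does not decrease a product of $d+1$ nef classes. Using \eqref{eq-V} and $F^2=0$, we obtain for $1\leq j\leq d$
\[
\cP^{d-j}\cdot\cL^{j+1}\leq C_1q^{-j}V,\qquad
\cP^{d-j}\cdot\cL^j\cdot F\leq C_1q^{-j}V,
\]
where $C_1$ depends on $H$.

For an integer $\tau$ with $1\leq\tau\leq q$, consider the nef classes
\[
\cN_1:=\cP+\tau(\cL+\cD),\qquad\cN_2:=\tau(\cL+2\kappa F).
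\]
The class $2\cL-(\cL+\cD)$ is nef. Expanding and using the bounds above, we get
\begin{align*}
\cN_1^{d+1}&\geq(d+1)\,\tau\,\cP^d\cdot(\cL+\cD),\\
\cN_1^d\cdot\cN_2&\leq\tau\Bigl(\cP^d\cdot\cL+2\kappa V+C_2\frac\tau qV\Bigr),
\end{align*}
where $C_2$ depends on $H$ but not on $\tau$. If $q\geq2c_1^2/\epsilon$ and $C_2\tau/q<\kappa$, then \eqref{eq-main} and \eqref{eq-siu} show that $\cP+\tau\cD-2\tau\kappa F$ is big. In that case
\begin{equation}\label{eq-big}
h_{\cP}(x)+\tau h_{\cD}(x)\geq2\tau\kappa
\end{equation}
for all $x\in G(\Kb)$ outside a proper closed subset, which depends on $n$, $\tau$ and $\gamma$.

\smallskip
\emph{Step 3: choice of the parameters.} Let $C_3$ bound $h_{\cL}$ on $\{x\in G(\Kb)\mid\|x\|\leq C_0+1\}$. Fix an integer $\tau\geq\max\{1,C_3/\kappa\}$. Then fix $n$ so large that $q\geq\tau$, $q\geq2c_1^2/\epsilon$ and $C_2\tau/q<\kappa$.

The seminormed space $\Gamma\otimes\Q$ is finite-dimensional. So the set $\{\xi\in\Gamma\mid\|\xi\|\leq H\}$ is covered by finitely many balls of radius $1/n$, with centers $\xi_1,\dots,\xi_l$ in this set. For each $j$, choose $\gamma_j\in\Gamma$ with $n\gamma_j\in\Gamma_0$ and $\|n\xi_j-n\gamma_j\|\leq C_0$. Then $\gamma_j$ satisfies \eqref{eq-gamma}.

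A point $\xi$ in the $j$-th ball has $\|n(\xi-\gamma_j)\|\leq C_0+1$. Hence $h_{\cP}(\xi)\leq C_3\leq\tau\kappa$ for the divisor $\cP$ attached to $\gamma_j$. By \eqref{eq-big}, $h_{\cD}(\xi)\geq\kappa$ outside the union of $l$ proper closed subsets.
\end{proof}

\subsection{Counting intersection points}

\begin{proof}[Proof of Theorem \ref{count}]
Take a model $(\cX,\cD)$ of $(X,\overline D)$. Shrinking $U$ can only decrease $\nu_U$. So we may assume that $\cG$ is open in $\cX$ and that $\cD\cap\cG$ is the closure of $D$. Let $m$ and $Z$ be given by Theorem \ref{TV}. Let $F_\infty$ be the sum of the fibers of $\cX$ above the points of $B\setminus U$.

Let $\cX'\to\cX$ be the normalized blow-up of the ideal $\cO_{\cX}(-\cD)+\cO_{\cX}(-mF_\infty)$. On $\cX'$ this ideal defines a Cartier divisor $\mathcal E$, supported above $B\setminus U$. Put $\cD':=\cD|_{\cX'}-\mathcal E$. Then $(\cX',\cD')$ is again a model of $(X,\overline D)$. Its local height is $\lambda_w$ at places above $U$, and $\lambda_w-\min\{\lambda_w,m\}$ at the other places.

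For $\xi\in\Gamma\setminus Z$, the local heights of the second kind vanish. Since $U_\xi\to U$ is \'etale, the multiplicity of $\xi^*\cD'$ at a point of $U_\xi$ is one of the numbers $\lambda_w(\xi)$, hence at most $m$. Therefore
\begin{equation}\label{eq-nu}
[K(\xi):K]\,h_{\cD'}(\xi)\leq m\,\nu_U(\xi)\qquad\text{for }\xi\in\Gamma\setminus Z.
\end{equation}

As $\overline D$ is big, $h_{\cD'}\geq c_4\hh-C_4$ outside a proper closed subset of $G$, with $c_4>0$. Choose $H$ such that $c_4\hh(\xi)-C_4\geq\frac{c_4}{2}(1+\hh(\xi))$ whenever $\|\xi\|>H$. On the set $\|\xi\|\leq H$ the height $\hh$ is bounded, and Proposition \ref{lower} for $(\cX',\cD')$ gives $h_{\cD'}(\xi)\geq\kappa$ outside a proper closed subset. So after enlarging $Z$ we have $h_{\cD'}(\xi)\geq c_5(1+\hh(\xi))$ on $\Gamma\setminus Z$, with $c_5>0$. The theorem follows from \eqref{eq-nu}.
\end{proof}

\subsection{Function fields of arbitrary dimension}\label{subsec-main}
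We return to an arbitrary finitely generated extension $K/k$. Note that a point that is $R$-integral relative to $D$ stays integral when $R$ is enlarged.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi:G\to G'=G/\Stab(D)$ be the quotient map. The group $\varphi(\Gamma)$ is divisible and contains all torsion points, so it is the division group of $\varphi(\Gamma_0)$. For $R$ large enough, $\varphi$ extends to $\cG\to\cG'$, and the closure of $D$ is the inverse image of the closure of $\varphi(D)$.

(b)$\Rightarrow$(a). Enlarge $R$ so that $\gamma$, and in the second case the isomorphism with $(G_0,D_0)$, are defined over $R$. Let $\zeta$ be a torsion point of $G$ with $\varphi(\zeta)\notin D'$. In the first case, $\varphi(\zeta)$ avoids the zero section because $\cG'[n]$ is finite \'etale. In the second case, $\varphi(\zeta)$ is a $k$-point of $G_0\setminus D_0$. In both cases $\gamma+\zeta$ is $R$-integral relative to $D$, and these points are Zariski dense.

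(a)$\Rightarrow$(b). Replacing $(G,D,\Gamma)$ by its image under $\varphi$, we may assume that $\Stab(D)=0$. If $K/k$ has transcendence degree $1$, we may assume that $U=\Spec R$ is a smooth curve with function field $K$. An integral point has $\nu_U(\xi)=0$, so $D$ is $\Gamma$-special by Theorem \ref{count}.

In general, let $t_1,\dots,t_e$ be a transcendence basis of $K/k$, and let $u_2,\dots,u_e$ be new indeterminates. Let $K^+$ be an algebraic closure of $\Kb(u_2,\dots,u_e)$. Let $k'\subset K^+$ be the algebraic closure of
\[
k(u_i,\ t_i-u_it_1\mid2\leq i\leq e).
\]
Then $K^+/k'$ has transcendence degree $1$. The derivation $\partial/\partial t_1+\sum_iu_i\,\partial/\partial t_i$ vanishes on $k'$. Since $1,u_2,\dots,u_e$ are linearly independent over $\Kb$, an element of $\Kb$ killed by this derivation is killed by every $\partial/\partial t_i$. Hence
\begin{equation}\label{eq-cap}
\Kb\cap k'=k.
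\end{equation}

Our points remain dense and integral over $k'[R]$. By the case of curves, there is $\gamma\in\Gamma$ such that either $D-\gamma=\{0\}$, or $(G,D-\gamma)$ is isomorphic over $K^+$ to a pair $(G_1,D_1)$ defined over $k'$. It remains to descend to $k$ in the second case.

Choose a polarization of $A$. By rigidity it corresponds to a polarization, defined over $k'$, of the abelian quotient of $G_1$. The moduli point is then defined over both $\Kb$ and $k'$, hence over $k$ by \eqref{eq-cap}. So both abelian quotients come from one abelian variety $A_0$ over $k$. By rigidity we may assume that the isomorphism induces the identity on $A_0$ and on $\Gm^t$.

The extension class of $G$ now lies in $A_0^\vee(\Kb)^t\cap A_0^\vee(k')^t=A_0^\vee(k)^t$. Thus $G$ and $G_1$ come from one semiabelian variety $G_0$ over $k$, and the isomorphism between them is defined over $k$. Finally, the subvariety $D-\gamma$ of $G_0\otimes_kK^+$ is defined over $\Kb$ and over $k'$. By \eqref{eq-cap}, its minimal field of definition is $k$.
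\end{proof}

\subsection{Proofs of the applications}
We use the Mordell--Lang theorem in the form proved by McQuillan \cite{McQ}: in a semiabelian variety of characteristic $0$, the Zariski closure of a subset of a group of finite rank is a finite union of translates of semiabelian subvarieties.

\begin{proof}[Proof of Corollary \ref{closure}]
Each component of the closure is a coset $\gamma+H$ with $\gamma\in\Gamma$. The integral points are dense in it, so it is not contained in $D$. The group $\Gamma\cap H$ is the division group of $\Gamma_0\cap H$ in $H$. Translate by $-\gamma$, enlarge $R$, and apply Theorem \ref{main} to each component of $(D-\gamma)\cap H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
Let $R$ be a finitely generated domain of characteristic $0$ whose fraction field is not a number field. Suppose that the set $\Xi\subset\Gamma$ of $R$-integral points is dense. As before, we may assume that $\Stab(D)=0$, and we must show that $D$ is a single point of $\Gamma$. Apply Theorem \ref{main} with $k=\overline\Q$. After a translation by a point of $\Gamma$ and an enlargement of $R$, we may assume that $\cG$ and the closure of $D$ come from a ring of $S$-integers in a number field.

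Consider the images of $\Gamma_0$ under all homomorphisms $G\to\Gm\times A$. If $D$ is a point $a$, include also the images of $a$. Together they generate a finitely generated group $\Theta$, and we may assume that $\Theta$ consists of $R$-points. By N\'eron's specialization theorem (see \cite[\S11.1]{Se}), there is a $\overline\Q$-algebra homomorphism $\sigma:\overline\Q[R]\to\overline\Q$ that is injective on $\Theta$. Extend it to the integral closure. It is injective on torsion points, hence on the division group of $\Theta$.

The points of $\sigma(\Xi)$ lie in the division group $\sigma(\Gamma)$ of $\sigma(\Gamma_0)$. They are integral relative to $D$ over a ring of $S$-integers containing $\sigma(R)$. We claim that they are Zariski dense. Otherwise, by the Mordell--Lang theorem, they lie in finitely many cosets of proper semiabelian subvarieties. Each such subvariety is killed by a nonzero homomorphism $\phi:G\to\Gm\times A$. As $\phi$ commutes with $\sigma$, it is constant on the corresponding part of $\Xi$. This contradicts the density of $\Xi$.

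The conjecture over number fields now says that $D$ is the translate of a subgroup by some $\sigma(\gamma)$, with $\gamma\in\Gamma$. Since $\Stab(D)=0$, we get $D=\{a\}$ with $\sigma(a)=a=\sigma(\gamma)$, and $d=1$. Then $G$ embeds in $\Gm\times A$, and the injectivity of $\sigma$ gives $a=\gamma$.
\end{proof}

\end{document}
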